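# A short proof of the uniqueness of concentrated steady vortex patches

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Guo, Peng and Yan proved three results on steady vortex patches in a bounded planar domain. The patches can concentrate only at critical points of the Kirchhoff–Routh function, a nondegenerate critical point of the Robin function carries exactly one concentrated patch, and a convex domain contains exactly one. We give a short proof of all three results, existence included. It rests on one integration by parts, classical sharp inequalities for the disc, and the contraction principle for continuous functions on the circle.

## 1. Introduction

Let $\Omega\subset\mathbb R^2=\mathbb C$ be a bounded simply connected domain with smooth boundary ($C^{2,\alpha}$ suffices). Write its Dirichlet Green function as
$$G(x,y)=\Gamma(x-y)-H(x,y),\qquad \Gamma(x)=-\frac1{2\pi}\log|x|.$$
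Fix $\kappa_1,\dots,\kappa_k>0$. The Robin function and the Kirchhoff–Routh function are
$$\varphi(x)=H(x,x),\qquad W(x_1,\dots,x_k)=\sum_j\kappa_j^2\varphi(x_j)-\sum_{i\ne j}\kappa_i\kappa_jG(x_i,x_j).$$

A *steady patch* with vorticity $\lambda>0$ is a $k$-tuple of disjoint open sets $A_j\Subset\Omega$ with $\lambda|A_j|=\kappa_j$, whose stream function
$$\psi(x)=\int G(x,y)\,\omega(y)\,dy,\qquad \omega=\lambda\sum_j1_{A_j},$$
equals a constant $\mu_j$ on each $\partial A_j$. We assume neither regularity nor connectedness of $A_j$.

A sequence of steady patches *concentrates at* $a=(a_1,\dots,a_k)\in\overline\Omega^k$ if $\lambda\to\infty$ and $\sup_{x\in A_j}|x-a_j|\to0$ for every $j$. No rate is assumed. We suppress the index of the sequence.

**Theorem 1 (location).** *If steady patches concentrate at $a\in\overline\Omega^k$, then the $a_j$ are distinct points of $\Omega$ and $\nabla W(a)=0$.*

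**Theorem 2 (local existence and uniqueness).** *Let $a$ be a nondegenerate critical point of $W$. There are $\delta,\lambda_0>0$ such that, for each $\lambda\ge\lambda_0$, exactly one steady patch satisfies $A_j\subset B_\delta(a_j)$ for all $j$. These patches concentrate at $a$.*

**Theorem 3 (convex domains).** *Let $\Omega$ be convex. There are $\delta,\lambda_0>0$ such that, for each $\lambda\ge\lambda_0$, the number of steady patches with $\max_j\operatorname{diam}A_j<\delta$ is one if $k=1$ and zero if $k\ge2$.*

These statements contain Theorems 1.1–1.3 of Cao, Guo, Peng and Yan [5], numbered as in the 2017 preprint, where Theorem 2 is stated for $k=1$. The problem is written there as
$$-\Delta\psi=\lambda\sum_j1_{A_j},\quad \psi|_{\partial\Omega}=0,\quad A_j=B_\delta(a_j)\cap\{\psi>\mu_j\},\quad \lambda|A_j|=\kappa_j,\tag{P}$$
where $\mu_j>0$ and the $A_j$ are the components of the vorticity set, assumed to shrink to the points $a_j$. For large $\lambda$, such solutions are steady patches in our sense. Conversely, we check in §5 that the patch of Theorem 2 solves (P).

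### Previous work

Turkington [15] constructed concentrated patches by maximizing the energy. Wan [16] constructed them by perturbing circles, and Cao, Peng and Yan [6] by a reduction for the stream function. Theorem 2 shows that these constructions agree at a nondegenerate point. Long, Wang and Zeng [12] proved existence and local uniqueness by the implicit function theorem, but only among patches already known to be close to circles in $H^s$, $s>3/2$.

The only proof of the full results that I know is that of [5]. It has five stages:

1. a blow-up analysis using Moser iteration, Harnack's inequality and moving planes;
2. the construction of approximate solutions with fitted parameters;
3. $W^{-1,p}$ estimates for a linearized operator with measure coefficients;
4. refined expansions of the free boundary;
5. a second blow-up, for the difference of two solutions, combined with local Pohozaev identities.

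It takes existence from [6], and for convex domains it uses theorems of Caffarelli–Friedman [4] and Grossi–Takahashi [11]. Cao, Yu and Zou [8] follow the same scheme for power nonlinearities, with an added hypothesis on the diameter. The recent paper [7] still derives small-area uniqueness from [5].

### What is new

The contribution is the proof, which uses none of these five stages or three outside theorems.

- **Location is proved before anything is known about shape (§3).** One identity is tested with three vector fields. One of the resulting formulas also settles the convex case, through the Schwarz lemma (§6).
- **Roundness is read off at a single boundary point (§4).** Weinberger's subharmonic function [17] yields a point where the Ahlfors–Beurling inequality [1] is almost an equality. The deficit in that inequality is an explicit integral over the symmetric difference with a disc.
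- **Existence and uniqueness come from one contraction in the sup norm (§5).** Uniform closeness to a circle is enough, so no derivative of the free boundary is estimated.

Several ingredients are borrowed. Comparing a dilation identity with the torsion inequality is a known route to symmetry, used for patches in [10, 13]. The polar variable in §4 is standard (see [2]), and the spectrum in §5 is Kelvin's. For the use of the Schwarz lemma on convex maps, see [3].

Apart from textbook real analysis, we use three classical facts about a conformal map $f$ from the unit disc $B$ onto $\Omega$; see [14, Chapters 1 and 3]. Put $q(z)=1+zf''(z)/f'(z)$.

- If $\partial\Omega$ is $C^{2,\alpha}$, then $f$ extends to a homeomorphism of the closures and $q$ is bounded (Kellogg–Warschawski).
- If $\Omega$ is convex, then $\operatorname{Re}q>0$ (Study).
- One always has $(1-|z|^2)|f'(z)|\le4\operatorname{dist}(f(z),\partial\Omega)$ (Koebe).

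## 2. Preliminaries

For a bounded measurable set $E$, let $N_E=\Gamma*1_E\in C^1(\mathbb R^2)$. Thus $N_B(y)=\frac14(1-|y|^2)$ in $B$ and $N_B(y)=-\frac12\log|y|$ outside $B$. Comparison with a disc of equal area centred at $x$ gives
$$\int_E\frac{dy}{|x-y|}\le2\sqrt{\pi|E|},\qquad\text{and hence}\qquad \|\nabla N_E-\nabla N_B\|_\infty\le|E\triangle B|^{1/2}.\tag{1}$$

For a steady patch put
$$v_j=(\psi-\mu_j)1_{A_j},\qquad T_j=\lambda\int v_j .$$
The function $v_j$ is positive in $A_j$ by the maximum principle. It is Lipschitz, with $\nabla v_j=1_{A_j}\nabla\psi$ almost everywhere. So every $C^1$ vector field $X$ on $\Omega$ satisfies
$$\int_{A_j}X\cdot\nabla\psi=-\int v_j\operatorname{div}X.\tag{2}$$

We also need Saint-Venant's inequality
$$8\pi T_j\le\kappa_j^2.\tag{3}$$
Here is its usual proof. Let $\alpha(t)=|\{v_j>t\}|$. For almost every $t\in(0,\max v_j)$, the isoperimetric and Cauchy–Schwarz inequalities give
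$$4\pi\alpha(t)\le\int_{\{v_j=t\}}|\nabla v_j|\,\int_{\{v_j=t\}}|\nabla v_j|^{-1}=-\lambda\alpha(t)\alpha'(t).$$
As $\alpha$ is nonincreasing, $\alpha(t)\le(|A_j|-4\pi t/\lambda)_+$. Integrating in $t$ gives (3).

## 3. Proof of Theorem 1

**Step 1: the points are interior.** Let $\Phi=f^{-1}$, and let $X(f(z))=zf'(z)$ be the generator of the local flow $f(z)\mapsto f(e^tz)$. It is holomorphic, so $\operatorname{div}X=2\operatorname{Re}X'=2\operatorname{Re}q\circ\Phi$. Differentiating
$$G(f(z),f(w))=\frac1{2\pi}\log\frac{|1-z\bar w|}{|z-w|}\tag{4}$$
along the flow gives, for $x=f(z)$ and $y=f(w)$,
$$X(x)\cdot\nabla_xG+X(y)\cdot\nabla_yG=-\frac1{2\pi}\operatorname{Re}\frac{1+z\bar w}{1-z\bar w}.$$
Sum (2) over $j$ and symmetrize the left side in $x$ and $y$. This gives
$$\iint\operatorname{Re}\frac{1+\Phi(x)\overline{\Phi(y)}}{1-\Phi(x)\overline{\Phi(y)}}\;\omega(x)\omega(y)\,dx\,dy=8\pi\lambda\sum_j\int v_j\operatorname{Re}q\circ\Phi.\tag{5}$$

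The right side is bounded, by (3). Expanding in a geometric series, the left side equals $m_0^2+2\sum_{n\ge1}|m_n|^2$, where $m_n=\int\Phi^n\omega$. For each fixed $n$,
$$m_n\to c_n:=\sum_j\kappa_jz_j^n,\qquad z_j=\Phi(a_j).$$
By Fatou's lemma $\sum|c_n|^2<\infty$, so $c_n\to0$. If some $|z_l|=1$, the Cesàro means of $c_n\bar z_l^{\,n}$ would tend to $\sum_{j:\,z_j=z_l}\kappa_j>0$, a contradiction. Hence every $a_j$ lies in $\Omega$.

**Step 2: the points are distinct.** Fix $l$, and let $J=\{j:a_j=a_l\}$ and $A=\bigcup_{j\in J}A_j$. Near $a_l$, the gradient of $\psi-\lambda N_A$ is bounded independently of $\lambda$. By symmetrization,
$$\int_A(x-a_l)\cdot\nabla N_A=-\frac1{2\pi}\int_A\int_A\frac{(x-a_l)\cdot(x-y)}{|x-y|^2}\,dy\,dx=-\frac{|A|^2}{4\pi}.$$
So (2) with $X=x-a_l$, followed by (3), gives
$$\Big(\sum_{j\in J}\kappa_j\Big)^2+o(1)=8\pi\sum_{j\in J}T_j\le\sum_{j\in J}\kappa_j^2.$$
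Therefore $J=\{l\}$. The same line shows that
$$8\pi T_j\to\kappa_j^2\qquad\text{for every }j.\tag{6}$$

**Step 3: the configuration is critical.** Fix disjoint closed discs $U_j\subset\Omega$ centred at the $a_j$. Put $H_{jj}=H$, and $H_{ij}=-G$ for $i\ne j$. Then $H_{ij}$ is smooth on $U_j\times U_i$, and in $U_j$ we have
$$\psi=\lambda N_{A_j}-h_j,\qquad h_j(x)=\lambda\sum_i\int_{A_i}H_{ij}(x,y)\,dy.\tag{7}$$
Since $\nabla\Gamma$ is odd, $\int_{A_j}\nabla N_{A_j}=0$. Hence
$$Q_j:=-2\lambda\int_{A_j}\nabla\psi=2\lambda^2\sum_i\int_{A_j}\int_{A_i}\nabla_1H_{ij}(x,y)\,dy\,dx,\tag{8}$$
where $\nabla_1$ is the gradient in the first variable. The right side tends to
$$2\sum_i\kappa_i\kappa_j\nabla_1H_{ij}(a_j,a_i)=\nabla_{x_j}W(a).$$
But $Q_j=0$, by (2) with $X$ constant. ∎

## 4. Concentrated patches are nearly round

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, and let $\|\cdot\|$ be the sup norm. For a real function $g\in C(\mathbb T)$ with $\|g\|\le\frac14$, put
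$$\gamma(t,\theta)=\sqrt{1+2t}\,e^{i\theta},\qquad \gamma_g(\theta)=\gamma(g(\theta),\theta),$$
and let $D_g=\{re^{i\theta}:0\le r<\sqrt{1+2g(\theta)}\}$ be the region enclosed by $\gamma_g$. The area element is $dt\,d\theta$, so
$$\int_{D_g}\phi-\int_{D_{\tilde g}}\phi=\int_0^{2\pi}\int_{\tilde g(\theta)}^{g(\theta)}\phi(\gamma(t,\theta))\,dt\,d\theta\tag{9}$$
for every locally integrable $\phi$.

Let $Y\subset C(\mathbb T)$ be the closed subspace of functions orthogonal to $1$, $\cos\theta$ and $\sin\theta$. Taking $\tilde g=0$ in (9), we see that
$$g\in Y\iff |D_g|=\pi\ \text{ and }\ \int_{D_g}\frac y{|y|}\,dy=0.\tag{10}$$

Define $\varepsilon_j$ by $\pi\lambda\varepsilon_j^2=\kappa_j$. If $A_j=p_j+\varepsilon_jD_j$, then $|D_j|=\pi$ and (7) becomes
$$\frac\pi{\kappa_j}\psi(p_j+\varepsilon_jy)=N_{D_j}(y)-\frac\pi{\kappa_j}h_j(p_j+\varepsilon_jy)-\frac12\log\varepsilon_j.\tag{11}$$
Here $h_j$ and $\nabla h_j$ are bounded on $U_j$, uniformly in $\lambda$.

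**Proposition 4.** *If steady patches concentrate at $a$, then eventually $A_j=p_j+\varepsilon_jD_{g_j}$, where $g_j\in Y$, $\|g_j\|\to0$ and $p_j\to a_j$.*

*Proof.* Drop the index $j$. For a point $p$ to be chosen, let
$$D=\frac{A-p}\varepsilon,\qquad u(y)=\frac\pi\kappa\big(\psi(p+\varepsilon y)-\mu\big).$$
Then $-\Delta u=1$ and $u>0$ in $D$, and $u=0$ on $\partial D$. Testing the equation with $(u-t)_+$, letting $t\downarrow0$ and using (6), we get
$$\int_D|\nabla u|^2=\int_Du=\frac{\pi^2T}{\kappa^2}\to\frac\pi8 .$$

**Step 1: $D$ is close to a disc in measure.** In $D$,
$$\Delta(|\nabla u|^2+u)=2|\nabla^2u|^2-1\ge(\Delta u)^2-1=0.$$
Let $y_*$ maximize $|\nabla u|$ on $\partial D$. The maximum principle gives $|\nabla u|^2+u\le|\nabla u(y_*)|^2$ in $D$. Integrating over $D$ gives $|\nabla u(y_*)|\ge\frac12-o(1)$. By (11),
$$|\nabla N_D(y_*)|\ge\tfrac12-o(1).$$

Changing $p$ only translates $D$ and $y_*$. Choose $p$ so that $y_*$ is the unit vector opposite to $\nabla N_D(y_*)$. Then $p\to a$, because $p+\varepsilon y_*\in\partial A$.

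The Poisson kernel $P(y)=(1-|y|^2)/|y-y_*|^2$ is positive in $B$, negative outside $\overline B$, and satisfies $\int_BP=\pi$. Therefore
$$4\pi|\nabla N_D(y_*)|=\int_D\frac{2y_*\cdot(y_*-y)}{|y_*-y|^2}\,dy=\int_D(1+P)=2\pi-\int_{D\triangle B}|P|.$$
It follows that $\int_{D\triangle B}|P|\to0$. Now $|P(y)|\ge\big|1-|y|\big|/(1+|y|)$, which is bounded away from zero outside any neighbourhood of $\partial B$. Hence $|D\triangle B|\to0$.

**Step 2: $D$ is uniformly bounded.** Eventually $|D\setminus B|\le1$, and so $|D\cap B|\ge2$. Let $x\in D$ with $r=|x|\ge3$. We have $u(x)>u(y_*)$. By (11), the oscillation of $u-N_D$ on $\overline D$ is at most $C\operatorname{diam}A\to0$. So eventually, for all such $x$,
$$-1\le2\pi\big(N_D(x)-N_D(y_*)\big)=\int_D\log\frac{|y-y_*|}{|y-x|}\,dy.$$
On $B$ the integrand is at most $\log\frac2{r-1}\le0$. Everywhere it is at most
$$\log\Big(1+\frac{r+1}{|y-x|}\Big)\le\log(r+1)+\frac1{|y-x|}.$$
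Using (1) on $D\setminus B$, we obtain
$$-1\le2\log\frac2{r-1}+\log(r+1)+2\sqrt\pi .$$
The right side tends to $-\infty$ as $r\to\infty$. Thus $D\subset B_R=B_R(0)$ for a fixed $R\ge3$.

**Step 3: centring.** Let $c$ minimize $c\mapsto\int_D|y-c|\,dy$. Since $|D|=|B|$, this function differs from $\int_B|y-c|\,dy$ by at most $R|D\triangle B|$. The latter function is coercive and is minimized only at $0$, so $c\to0$.

Replace $p$ by $p+\varepsilon c$ and $R$ by $R+1$. Minimality now gives $\int_Dy/|y|\,dy=0$. We still have $p\to a$, $D\subset B_R$, $|D\triangle B|\to0$ and $|y_*|\to1$.

**Step 4: $\partial D$ is a polar graph.** By (1) and (11), $\nabla u\to\nabla N_B$ uniformly on $\overline{B_R}$. Also $u(y_*)=0$ and $N_B(y_*)\to0$. Hence $u\to N_B$ in $C^1(\overline{B_R})$.

The function $N_B$ is positive in $B$, negative outside $\overline B$, and has radial derivative $-\frac12$ on $\partial B$. So eventually $u$ has exactly one zero on each radius of $B_R$, and $\{u>0\}\cap B_R=D_g$ with $g$ continuous and $\|g\|\to0$.

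The connected set $D_g$ contains $D$ and does not meet $\partial D$. Hence $D=D_g$, and $g\in Y$ by (10). ∎

## 5. Proof of Theorem 2

We first linearize the potential of a patch on its own boundary. Put
$$F(g)=N_{D_g}\circ\gamma_g,\qquad K(\theta)=\Gamma(e^{i\theta}-1)=\frac1{2\pi}\sum_{n\ge1}\frac{\cos n\theta}n,$$
$$Lg(\theta)=-\frac12g(\theta)+\int_0^{2\pi}K(\theta-\sigma)g(\sigma)\,d\sigma.$$
Note that $F(0)=0$.

**Lemma 5.** *The operator $L$ is an isomorphism of $Y$. The Lipschitz constant of $F-L$ on $\{g\in C(\mathbb T):\|g\|\le\eta\}$ tends to $0$ as $\eta\to0$.*

*Proof.* For $n\neq0$, the operator $L$ multiplies $e^{in\theta}$ by $-\frac12(1-1/|n|)$. For $|n|\ge2$ the reciprocal is $-2-2/(|n|-1)$. So the inverse on $Y$ is $-2\,\mathrm{id}$ plus convolution with an $L^2$ function, and it is bounded in the sup norm.

Let $\|g\|,\|\tilde g\|\le\eta\le\frac14$, and write
$$F(g)-F(\tilde g)=\big[N_{D_g}\circ\gamma_g-N_{D_g}\circ\gamma_{\tilde g}\big]+(N_{D_g}-N_{D_{\tilde g}})\circ\gamma_{\tilde g}.$$
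By (1), $\partial_tN_{D_g}(\gamma(t,\theta))=-\frac12+O(\sqrt\eta)$ for $|t|\le\eta$. So the bracket equals $\big(-\frac12+O(\sqrt\eta)\big)(g-\tilde g)$.

By (9), the last term at $\theta$ equals
$$\int_0^{2\pi}\int_{\tilde g(\sigma)}^{g(\sigma)}\Gamma\big(\gamma_{\tilde g}(\theta)-\gamma(t,\sigma)\big)\,dt\,d\sigma.$$
This differs from $\int K(\theta-\sigma)(g-\tilde g)(\sigma)\,d\sigma$ by at most $\|E_\eta\|_{L^1}\|g-\tilde g\|$, where
$$E_\eta(\theta)=\sup_{|s|,|t|\le\eta}\big|\Gamma(\gamma(s,\theta)-\gamma(t,0))-K(\theta)\big|.$$
For $\theta\ne0$, $E_\eta(\theta)\to0$ as $\eta\to0$. Moreover $E_\eta\le C(1+|K|)$, because
$$\tfrac12|e^{i\theta}-1|^2\le|\gamma(s,\theta)-\gamma(t,0)|^2\le6.$$
Dominated convergence gives $\|E_\eta\|_{L^1}\to0$. ∎

**Step 1: the equations.** Give $Z=Y^k\times(\mathbb R^2)^k$ the maximum norm. Let $\mathcal B_\eta\subset Z$ be the closed ball of radius $\eta$ about $\xi_0=(0,a)$. To $\xi=(g,p)\in\mathcal B_\eta$ associate the sets $A_j=p_j+\varepsilon_jD_{g_j}$ and their stream function $\psi$.

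For small $\eta$ and large $\lambda$ we have $A_j\subset U_j$, and $\lambda|A_j|=\kappa_j$ by (10). Formulas (7), (8) and (11) apply, since they did not use steadiness.

Let $\Pi:C(\mathbb T)\to Y$ be the bounded projection that deletes the Fourier modes $0,\pm1$. Define $\mathcal F_\lambda,\mathcal F_\infty:\mathcal B_\eta\to Z$ by
$$\mathcal F_\lambda(\xi)=\Big(\frac\pi{\kappa_j}\Pi\big[\psi(p_j+\varepsilon_j\gamma_{g_j})\big],\ Q_j\Big)_{j=1}^k,\qquad \mathcal F_\infty(\xi)=\Big(\Pi F(g_j),\ \nabla_{x_j}W(p)\Big)_{j=1}^k.$$

**Step 2: the patch is steady if and only if $\mathcal F_\lambda(\xi)=0$.** A steady patch gives a zero, by the definition and (2).

Conversely, suppose $\mathcal F_\lambda(\xi)=0$. Fix $j$, and put $D=D_{g_j}$ and $V(y)=\psi(p_j+\varepsilon_jy)$. Then $\int_D\nabla V=0$, and there is $b\in\mathbb R^2$ such that $V-b\cdot y/|y|$ is constant on $\partial D$. If $b\ne0$, integration along lines parallel to $b$ gives
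$$0=\int_Db\cdot\nabla V=\int_Db\cdot\nabla\frac{b\cdot y}{|y|}\,dy=\int_D\frac{|b|^2|y|^2-(b\cdot y)^2}{|y|^3}\,dy>0.$$
So $b=0$, and $\psi$ is constant on $\partial A_j$.

**Step 3: $\mathcal F_\lambda-\mathcal F_\infty$ has supremum and Lipschitz constant $O(\lambda^{-1/2})$.** By (11) and (8), its components are
$$-\sum_i\frac{\kappa_i}{\kappa_j}\,\Pi\int_{D_{g_i}}\big[H_{ij}(p_j+\varepsilon_jx,p_i+\varepsilon_iy)-H_{ij}(p_j,p_i)\big]_{x=\gamma_{g_j}}\,dy$$
and
$$\sum_i\frac{2\kappa_i\kappa_j}{\pi^2}\int_{D_{g_j}}\int_{D_{g_i}}\big[\nabla_1H_{ij}(p_j+\varepsilon_jx,p_i+\varepsilon_iy)-\nabla_1H_{ij}(p_j,p_i)\big]\,dy\,dx.$$
Since $H_{ij}$ is smooth, both brackets are $O(\lambda^{-1/2})$ in $C^1$ as functions of $(p,x,y)$, for $|x|,|y|\le2$. Also
$$\|\gamma_g-\gamma_{\tilde g}\|\le\sqrt2\,\|g-\tilde g\|,\qquad |D_g\triangle D_{\tilde g}|\le2\pi\|g-\tilde g\|.$$
The claim follows.

**Step 4: the contraction.** By Lemma 5 and the nondegeneracy of $a$,
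$$\mathcal L(g,p)=\big(Lg_1,\dots,Lg_k,\ \nabla^2W(a)p\big)$$
is an isomorphism of $Z$. By Lemma 5 and the smoothness of $W$, the Lipschitz constant of $\mathcal F_\infty-\mathcal L$ on $\mathcal B_\eta$ tends to $0$ with $\eta$.

By Step 3, we can therefore fix $\eta$ so that $\xi\mapsto\xi-\mathcal L^{-1}\mathcal F_\lambda(\xi)$ is $\frac12$-Lipschitz on $\mathcal B_\eta$ for all large $\lambda$. Since $\mathcal F_\infty(\xi_0)=0$, this map moves $\xi_0$ by $O(\lambda^{-1/2})$. It thus maps $\mathcal B_\eta$ into itself for large $\lambda$.

Hence $\mathcal F_\lambda$ has exactly one zero $\xi_\lambda\in\mathcal B_\eta$, and $\xi_\lambda\to\xi_0$. By Step 2, these zeros give steady patches concentrating at $a$.

**Step 5: uniqueness.** Suppose that no $\delta,\lambda_0$ work. Then some sequence of steady patches concentrates at $a$, with each patch different from the one given by $\xi_\lambda$. By Proposition 4, these patches are eventually given by points of $\mathcal B_\eta$. By Step 2, those points are zeros of $\mathcal F_\lambda$. This contradicts Step 4. ∎

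**The patch solves (P).** Fix any $\delta>0$ such that $\overline{B_\delta(a_j)}$ contains no other $a_i$. By (11), $\mu_j\to\infty$, while $\psi$ stays bounded on $\partial(B_\delta(a_j)\cap\Omega)$. For large $\lambda$, the maximum principle gives $\psi\le\mu_j$ in $(B_\delta(a_j)\cap\Omega)\setminus A_j$. Since $\psi>\mu_j$ in $A_j$, we get $A_j=B_\delta(a_j)\cap\{\psi>\mu_j\}$.

## 6. Proof of Theorem 3

By (4),
$$2\pi\varphi(f(z))=-\log\big((1-|z|^2)|f'(z)|\big).\tag{12}$$
So $\varphi\to\infty$ at $\partial\Omega$, and we may choose $f$ so that $f(0)$ is a minimum point of $\varphi$. Then (12) gives $f''(0)=0$, that is, $q(z)=1+O(z^2)$.

Since $\operatorname{Re}q>0$, the Schwarz lemma applied to $(q-1)/(q+1)$ gives
$$q(z)=\frac{1+z^2\beta(z)}{1-z^2\beta(z)},$$
with $\beta$ holomorphic and $|\beta|\le1$. If $\beta$ were a unimodular constant, then $f'(z)=f'(0)/(1-\beta z^2)$ and $\Omega$ would be unbounded. Hence $|\beta|<1$ in $B$, and
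$$\operatorname{Re}q(z)\le\frac{1+|z|^2}{1-|z|^2},\qquad\text{with equality only at }z=0.\tag{13}$$
Also $f''/f'=2\beta(0)z+O(z^2)$, so (12) gives
$$2\pi\varphi(f(z))=\text{const}+|z|^2-\operatorname{Re}\big(\beta(0)z^2\big)+O(|z|^3).$$
Thus $f(0)$ is a nondegenerate critical point of $\varphi$.

Now take any sequence of steady patches with $\lambda\to\infty$ and $\max_j\operatorname{diam}A_j\to0$. A subsequence concentrates at some $a$, and $z_j=\Phi(a_j)\in B$ by Theorem 1. Passing to the limit in (5) with the help of (6) gives
$$\sum_{i,j}\kappa_i\kappa_j\operatorname{Re}\frac{1+z_i\bar z_j}{1-z_i\bar z_j}=\sum_j\kappa_j^2\operatorname{Re}q(z_j).$$
Every term on the left is positive. By (13), the diagonal terms alone add up to at least the right side. Therefore $k=1$ and $z_1=0$.

So, for small $\delta$ and large $\lambda$, there is no steady patch with diameters below $\delta$ when $k\ge2$. When $k=1$, every such patch lies in the neighbourhood of $f(0)$ provided by Theorem 2, and that theorem gives exactly one. ∎

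**Remark (convex domains with corners).** Smoothness of $\partial\Omega$ was used only in Step 1 of §3. For an arbitrary bounded convex domain, that step can be replaced as follows, so all three theorems hold there too.

Assume $0\in\Omega$. On a bounded convex domain, the Dirichlet solution with $L^2$ data lies in $H^2(\Omega)$ [9, Theorem 3.2.1.2]. Integration by parts, (2) and (3) then give
$$\int_{\partial\Omega}(\partial_\nu\psi)^2\,x\cdot\nu=-2\int\omega\,x\cdot\nabla\psi=4\sum_jT_j\le C.$$
Since $x\cdot\nu\ge\operatorname{dist}(0,\partial\Omega)$, the normal derivative is bounded in $L^2(\partial\Omega)$. For $b\notin\overline\Omega$ in a bounded set, $\Gamma(\cdot-b)$ is also bounded in $L^2(\partial\Omega)$. Hence
$$\int\omega\,\Gamma(\cdot-b)=-\int_{\partial\Omega}\Gamma(\cdot-b)\,\partial_\nu\psi\le C.$$
In the limit, $\sum_j\kappa_j\Gamma(a_j-b)\le C$ for all such $b$. This excludes $a_j\in\partial\Omega$.
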